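\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A negative second term in the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s\geq t\geq5$ be fixed, and let $G$ be a $K_{s,t}$-free graph of large order $n$, with $e(G)$ edges and spectral radius $\mu$. We prove that, for some $c=c(s,t)>0$,
\[
\frac{2e(G)}{n}\leq\mu\leq(s-t+1)^{1/t}n^{1-1/t}-cn^{1-3/(2t)}.
\]
The bounds of F\"{u}redi and Nikiforov have the same main term, followed by a positive term of order $n^{1-2/t}$. Our result includes the diagonal case $s=t$, and it has a counterpart for rectangular $(0,1)$-matrices. For $t=3$ and $t=4$ we lower Nikiforov's second coefficient from $t-1$ to $\frac{3}{t}(s-t+1)^{2/t-1}+o(1)$.

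\textbf{Keywords: }\textit{Zarankiewicz problem; spectral radius; positive definite kernels; stability.}
\end{abstract}

\subsection*{Introduction}

Fix $s\geq t\geq3$. How close can the spectral radius $\mu$ of a $K_{s,t}$-free graph of order $n$ come to the known upper bounds? Babai and Guiduli \cite{BG} proved that $\mu\leq((s-1)^{1/t}+o(1))n^{1-1/t}$, and Nikiforov \cite{Nik} sharpened this to
\begin{equation}
\mu\leq(s-t+1)^{1/t}n^{1-1/t}+(t-1)n^{1-2/t}+t-2.\label{nik}
\end{equation}
To our knowledge, this is the best published bound for fixed $s$ and $t$. We improve it for all $s\geq t\geq3$. For $t\geq5$ the second term becomes negative and grows in order of magnitude.

\begin{theorem}\label{main}
Let $s\geq t\geq3$ be fixed, and let $\mu$ be the spectral radius of a $K_{s,t}$-free graph of order $n$. If $t\geq5$, there is $c=c(s,t)>0$ such that, for all sufficiently large $n$,
\begin{equation}
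\mu\leq(s-t+1)^{1/t}n^{1-1/t}-cn^{1-3/(2t)}.\label{big}
\end{equation}
If $t=3$ or $t=4$, then
\begin{equation}
\mu\leq(s-t+1)^{1/t}n^{1-1/t}+\Big(\frac{3}{t}(s-t+1)^{2/t-1}+o(1)\Big)n^{1-2/t}.\label{small}
\end{equation}
\end{theorem}

As $2e(G)\leq\mu n$, the theorem also improves the edge bounds of F\"{u}redi \cite{Fur} and Nikiforov \cite{Nik}. For instance, if $t\geq5$ and $n$ is large, every $K_{t,t}$-free graph $G$ of order $n$ satisfies
\[
e(G)\leq\frac12n^{2-1/t}-\frac c2n^{2-3/(2t)}.
\]
This is false for $t=2$ and $t=3$. Note that we do not lower the coefficient of the main term.

We derive Theorem \ref{main} from new estimates for $(0,1)$-matrices, to which we turn first.

\subsection*{The matrix Zarankiewicz problem}

Write $J_{s,t}$ for the $s\times t$ matrix of ones, and $z(m,n,s,t)$ for the largest number of ones in an $m\times n$ $(0,1)$-matrix with no submatrix $J_{s,t}$. We shall use the following result. Its case $k=0$ is due to K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST}, and its case $k=t-2$ refines the bound of F\"{u}redi \cite{Fur}.

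\begin{theorem}[Nikiforov \cite{Nik}]\label{old}
For $s,t\geq2$ and $0\leq k\leq s-2$,
\[
z(m,n,s,t)\leq(s-k-1)^{1/t}nm^{1-1/t}+kn+(t-1)m^{1+k/t}.
\]
\end{theorem}

Mubayi \cite{Mub} and Person \cite{Per} have recently made progress on matrices of constant density, where $t$ has order $\log n$. Their bounds do not improve Theorem \ref{old} for fixed $t$.

For given $k$, the most interesting case is that of $n$ of order $m^{(k+2)/t}$, since for much larger $n$ one would use $k+1$ when it is available. Square matrices correspond to $k=t-2$. Our main matrix result covers this case.

\begin{theorem}\label{mat}
Let $t\geq3$, $3\leq k\leq s-2$ and $\beta>0$. There is $c=c(s,t,k,\beta)>0$ such that, for all sufficiently large $m$ and all $n\geq\beta m^{(k+2)/t}$,
\[
z(m,n,s,t)\leq(s-k-1)^{1/t}nm^{1-1/t}-cnm^{1-3/(2t)}.
\]
\end{theorem}

In particular, $z(n,n,t,t)\leq n^{2-1/t}-cn^{2-3/(2t)}$ for $t\geq5$ and large $n$.

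The heart of the proof is the case $t=3$. If the bound fails, Theorem \ref{old} shows that the scalar product of two columns seldom exceeds its mean by much. Positive definiteness, on the other hand, forces these products to have a substantial upper tail. This second step is the method of Delsarte, Goethals and Seidel \cite{DGS}, with a cubic of the kind used by Levenshtein \cite{Lev}. The two facts could still be reconciled by a few very large scalar products, and we exclude this by a stability version of Theorem \ref{old} (Lemma \ref{stab}).

For (\ref{small}) we refine Nikiforov's induction as follows.

\begin{proposition}\label{ref}
Fix an integer $a\geq1$ and a real $\beta>0$. As $m\to\infty$, the following bounds hold uniformly in $n$.

\noindent(i) If $n\geq m^{1/2}$, then
\[
z(m,n,a+1,3)\leq a^{1/3}nm^{2/3}+(1+o(1))m.
\]
(ii) If $n\geq\beta m$, then
\[
z(m,n,a+2,3)\leq a^{1/3}nm^{2/3}+n+(a^{-1/3}+o(1))m^{4/3}.
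\]
(iii) If $n\geq\beta m^{3/4}$, then
\[
z(m,n,a+2,4)\leq a^{1/4}nm^{3/4}+nm^{1/4}+\big(\tfrac34a^{-1/4}+o(1)\big)m^{5/4}.
\]
\end{proposition}

\subsection*{How far the bounds can be extended}

\subsubsection*{The case $t=2$}

Theorem \ref{mat} fails for $t=2$. Indeed, the graphs of the polynomials of degree less than $s$ over $\mathbb{F}_q$ are $n=q^s$ subsets of a set of $m=q^2$ points. Each has size $q$, and any two share at most $s-1$ points. Hence $z(m,n,s,2)\geq nm^{1/2}$, which is the main term for $k=s-2$.

\subsubsection*{The case $s=t=3$}

The norm graphs of Alon, R\'{o}nyai and Szab\'{o} \cite{ARS} are $K_{3,3}$-free and have $n=q^3-q^2$ vertices, each of degree at least $q^2-2$. For these $n$, the largest spectral radius of a $K_{3,3}$-free graph therefore satisfies
\[
n^{2/3}+\big(\tfrac23-o(1)\big)n^{1/3}\leq\mu\leq n^{2/3}+(1+o(1))n^{1/3}.
\]
Thus (\ref{big}) cannot hold here. The second term of (\ref{small}) has the right order, and its coefficient is within a factor $3/2$ of the best possible one. In (\ref{nik}) this coefficient is $2$.

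\subsubsection*{The general case}

We have not been able to decide whether (\ref{big}) holds for $K_{4,4}$, or whether its second exponent is optimal. The main question that we leave open is whether, for some $t$ and some $c>0$, all large $K_{t,t}$-free graphs satisfy $\mu\leq(1-c)n^{1-1/t}$.

\subsection*{Proof of Theorem \ref{mat}}

\paragraph{Some notation for set families}
Fix $s$ and $0\leq k\leq s-2$, and put $a=s-k-1$. We regard the columns of a matrix as subsets of its set of rows. Families may contain repeated sets, and members with different indices count as distinct. We use the following conventions:

- $x_+=\max\{x,0\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$;

- a family is \emph{$t$-thin} if any $t$ distinct members have at most $s-1=a+k$ common points.\smallskip

Thus $z(m,n,s,t)$ is the largest total size of a $t$-thin family of $n$ subsets of an $m$-set. Shrinking members preserves thinness. If $F$ belongs to a $t$-thin family, the intersections of $F$ with the other members form a $(t-1)$-thin family of subsets of $F$.

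Every $t$-thin family of subsets of an $m$-set satisfies
\begin{equation}
\sum_F\big(|F|-a^{1/t}m^{1-1/t}-k\big)_+\leq(t-1)m^{1+k/t}.\label{exc}
\end{equation}
To see this, apply Theorem \ref{old} to the members with a positive summand.

In the rest of this section $k\geq3$. Our first lemma says that a $2$-thin family with little deficit has few members of large excess.

\begin{lemma}\label{stab}
Let $\gamma>0$, and let $\cF$ be a $2$-thin family of $n\geq\gamma w^{1+k/2}$ subsets of a $w$-set $W$. Put
\[
x_F=|F|-\sqrt{aw},\qquad\delta=\frac1n\sum_F(-x_F)_+.
\]
Then, with implied constants depending only on $a,k,\gamma$,
\[
\frac1n\sum_F(x_F)_+=O(1),\qquad\frac1n\sum_F(x_F)_+^3=O\big((\delta+1)\sqrt w\big).
\]
\end{lemma}

\begin{proof}
Set $q=\sqrt w$ and $\eta=(\delta+1)/q$. By (\ref{exc}),
\begin{equation}
\sum_F(x_F)_+\leq kn+q^{k+2}\leq C_1n,\label{first}
\end{equation}
where $C_1=k+1/\gamma$. It remains to show that $\sum_F(x_F)_+^3=O(n\eta q^2)$.

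Let $L=2\sqrt{a+k}$. Theorem \ref{old} with parameter $0$ gives, as in (\ref{exc}), that $\sum_F(|F|-Lq/2)_+\leq w$. So the members of size greater than $Lq$ have total size at most $2w$. Since $k\geq3$, they contribute at most $8q^6=O(nq)=O(n\eta q^2)$.

For any constant $K\geq1$, the members with $x_F\leq K\sqrt\eta\,q$ contribute at most $K^2\eta q^2C_1n$, by (\ref{first}). If $\eta$ is at least some positive constant, a suitable $K$ covers all members of size at most $Lq$, and we are done. We may thus assume that $\eta$ is smaller than a suitable constant; in particular, $q\geq1/\eta$ is large. Let
\[
\cH=\{H\in\cF:\ x_H>K\sqrt\eta\,q,\ |H|\leq Lq\}.
\]
It suffices to prove that, for a suitable $K$,
\begin{equation}
\sum_{H\in\cH}x_H^2=O(\eta q^{k+3}),\label{goal}
\end{equation}
for then $\sum_{H\in\cH}x_H^3=O(\eta q^{k+4})=O(n\eta q^2)$. The implied constants below do not depend on $K$.

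By Markov's inequality, at least $n/4$ members satisfy $-2\delta\leq x_F\leq4C_1$. None of them lies in $\cH$, because $\sqrt\eta\,q\geq\sqrt q>4C_1$. Shrink each of them to size $y=\lceil\sqrt{aw}-2\delta\rceil$, and call the resulting family $\cT$. Note that $y-k=(1+O(\eta))\sqrt{aw}$.

Give $W^{k+1}$ the uniform probability measure, and use the corresponding inner product and norm. For $F\in\cT\cup\cH$, let $\phi_F$ equal $w^{k+1}/(|F|)_{k+1}$ on the tuples of distinct points of $F$, and $0$ elsewhere. This function is symmetric and has mean $1$. Let $P$ be the orthogonal projection that averages over the last coordinate. For $F,H\in\cT\cup\cH$ and $X=|F\cap H|$, we have
\begin{equation}
\langle\phi_F,\phi_H\rangle=\frac{w^{k+1}(X)_{k+1}}{(|F|)_{k+1}(|H|)_{k+1}},\qquad
\langle P\phi_F,\phi_H\rangle=\frac{w^{k}(X)_{k}}{(|F|)_{k}(|H|)_{k}}.\label{gram}
\end{equation}
If $F$ and $H$ are distinct members, then $(X)_{k+1}\leq a(X)_k$, and so
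\begin{equation}
\langle\phi_F,\phi_H\rangle\leq\frac{aw}{(|F|-k)(|H|-k)}\langle P\phi_F,\phi_H\rangle.\label{cmp}
\end{equation}

Let $f$ be the average of $\phi_T$ over $T\in\cT$, and let $g=Pf$. We first show that $f$ and $g$ are nearly constant. Average (\ref{cmp}) over pairs from $\cT$. The diagonal terms contribute $O(q^{k+1}/|\cT|)=O(1/q)$ to $\|f\|^2$, whence
\[
\|f\|^2\leq(1+O(\eta))\|g\|^2+O(\eta).
\]
The Efron--Stein inequality \cite{ES} states that the variance of a function on a product space is at most $\sum_i\|f-P_if\|^2$, where $P_i$ averages over the $i$th coordinate. As $f$ is symmetric, its variance $V=\|f-1\|^2$ satisfies
\[
V\leq(k+1)\|f-g\|^2=(k+1)\big(\|f\|^2-\|g\|^2\big)=O\big(\eta(1+V)\big).
\]
Since $\eta$ is small, $V=O(\eta)$. Also $\|g-1\|\leq\|f-1\|$, so the function $u=|f-1|+|g-1|$ satisfies $\|u\|^2=O(\eta)$.

Next we show that every $H\in\cH$ correlates with $u$. Averaging (\ref{cmp}) over $F\in\cT$ gives $\langle f,\phi_H\rangle\leq\theta\langle g,\phi_H\rangle$, where
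\[
\theta=\frac{aw}{(y-k)(|H|-k)}=(1+O(\eta))\Big(1-\frac{x_H}{|H|}\Big)\leq1-\frac{x_H}{2Lq}.
\]
The last step uses $x_H/q>\sqrt\eta$ and the smallness of $\eta$. Therefore
\[
\frac{x_H}{2Lq}\leq1-\theta\leq\theta\langle g-1,\phi_H\rangle-\langle f-1,\phi_H\rangle\leq\langle u,\phi_H\rangle.
\]

Finally, we argue as in the large sieve \cite{Bom}. The sum $\sum_{H\in\cH}\langle u,\phi_H\rangle^2$ is at most $\|u\|^2$ times the largest eigenvalue of the Gram matrix of the functions $\phi_H$. By (\ref{gram}), this matrix has diagonal entries $O(q^{k+1})$ and other entries $O(1)$. Bounding the eigenvalue by the largest row sum, we get
\[
\sum_{H\in\cH}x_H^2\leq C_2\eta q^2\big(q^{k+1}+|\cH|\big)\leq C_2\eta q^{k+3}+\frac{C_2}{K^2}\sum_{H\in\cH}x_H^2,
\]
with $C_2$ independent of $K$. Taking $K^2\geq2C_2$ yields (\ref{goal}).
\end{proof}

We prove Theorem \ref{mat} together with the following statement, which will also be needed for the spectral radius.

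\begin{lemma}\label{few}
Let $t\geq3$, $3\leq k\leq s-2$ and $\beta>0$. Write $q=m^{1/t}$ and $\rho=a^{1/t}q^{t-1}$. There is $\varepsilon>0$ such that, for all sufficiently large $m$, every $t$-thin family of subsets of an $m$-set has fewer than $\beta q^{k+2}$ members of size at least $(1-\varepsilon q^{-1/2})\rho$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{few} and Theorem \ref{mat}]
First observe that, for each $t$, the lemma implies the theorem. Indeed, take a $t$-thin family of $n\geq\beta q^{k+2}$ sets and apply the lemma with $\beta/2$. At least half of the members have size less than $(1-\varepsilon q^{-1/2})\rho$. By (\ref{exc}), the total size is at most
\[
n\rho-\tfrac12\varepsilon n\rho q^{-1/2}+kn+(t-1)q^{t+k}.
\]
The last two terms are $O(nq^{t-2})$, while $\rho q^{-1/2}\geq q^{t-3/2}=m^{1-3/(2t)}$. So the theorem holds with $c=\varepsilon/4$.

We now prove the lemma by induction on $t$. Let $\varepsilon\in(0,1)$ be small and $m$ large. If the assertion fails, then after shrinking we obtain a $t$-thin family of $n\geq\beta q^{k+2}$ sets, all of size
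\[
w=\lceil(1-\varepsilon q^{-1/2})\rho\rceil\leq\rho.
\]
No implied constant below depends on $\varepsilon$.\smallskip

\emph{The case $t=3$.} Put $b=w/\sqrt m$ and $\tau=\sqrt{aw}-b^2$. Then $b$ has order $q^{1/2}$, and $\sqrt{aw}/b^2=(\rho/w)^{3/2}$. Hence
\[
0\leq\tau=O(\varepsilon b),
\]
and we may assume that $\tau\leq b/4$.

Choose members $F,F'$ independently and uniformly at random, and let $\xi=|F\cap F'|-b^2$. Then $\xi$ is the standard scalar product of $v_F$ and $v_{F'}$, where $v_F=\mathbf 1_F-(w/m)\mathbf 1\in\mathbb R^m$. Consequently,
\[
\E\xi^j=\big\|\E v_F^{\otimes j}\big\|^2\geq0\qquad(j=1,2,3).
\]
The $m\times m$ matrix $\E v_Fv_F^{T}$ has trace $w-b^2$. Applying the Cauchy--Schwarz inequality to its diagonal, we get Welch's bound \cite{Wel}
\[
\E\xi^2\geq\frac{(w-b^2)^2}{m}=(1-o(1))b^2.
\]
It follows that, for large $m$,
\begin{equation}
\E\big[(\xi+b)^2(\xi-\tau)\big]=\E\xi^3+(2b-\tau)\E\xi^2+b(b-2\tau)\E\xi-\tau b^2\geq b^3.\label{low}
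\end{equation}

To bound the same expectation from above, put $x=\xi-\tau=|F\cap F'|-\sqrt{aw}$. For fixed $F$, its intersections with the other members form a $2$-thin family of $n-1\geq\gamma w^{1+k/2}$ subsets of $F$, where $\gamma=\gamma(a,k,\beta)>0$. So Lemma \ref{stab} applies to this family.

The event $F'=F$ has probability $1/n=O(q^{-5})$, and on this event $0\leq x\leq w=O(q^2)$. It thus contributes $o(1)$ to $\E x_+$ and $O(q)$ to $\E x_+^3$. The first assertion of Lemma \ref{stab} now gives $\E x_+=O(1)$. As $\E\xi\geq0$, we deduce that
\[
\E(-x)_+=\E x_+-\E x\leq\tau+O(1).
\]
Hence the parameter $\delta$ of Lemma \ref{stab}, averaged over $F$, is $O(\tau+1)$. The second assertion of that lemma gives $\E x_+^3=O((\tau+1)b^2)$. Since
\[
(\xi+b)^2(\xi-\tau)\leq(x_++2b)^2x_+\leq2x_+^3+8b^2x_+,
\]
the left side of (\ref{low}) is $O(\varepsilon b^3+b^2)$. This is a contradiction when $\varepsilon$ is small and $m$ is large.\smallskip

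\emph{The case $t\geq4$.} By the Cauchy--Schwarz inequality, $\sum_{F,F'}|F\cap F'|\geq n^2w^2/m$. So some member $F$ satisfies
\[
\sum_{F'\neq F}|F\cap F'|\geq\frac{nw^2}{m}-w.
\]
These intersections form a $(t-1)$-thin family of subsets of $F$. As $w^{1/(t-1)}$ has order $q$, the family has at least $\beta'w^{(k+2)/(t-1)}$ members, where $\beta'=\beta'(a,k,t,\beta)>0$. By induction, Theorem \ref{mat} holds for $t-1$, and gives
\[
\frac{w^2}{m}-\frac wn\leq(1-c'q^{-1/2})\,a^{1/(t-1)}w^{1-1/(t-1)}
\]
for some $c'>0$ independent of $\varepsilon$. Equivalently,
\[
\Big(\frac w\rho\Big)^{t/(t-1)}\Big(1-\frac m{wn}\Big)\leq1-c'q^{-1/2}.
\]
The left side is at least $1-2\varepsilon q^{-1/2}-O(q^{-4})$. For $\varepsilon<c'/2$ and large $m$ this is impossible, and the induction is complete.
\end{proof}

\subsection*{Proof of Proposition \ref{ref}}

\paragraph{Some matrix notation}
In each part we take a matrix attaining the maximum. We write $e$ for its number of ones, $r_i$ for its row sums and $c_j$ for its column sums.\bigskip

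\begin{proof}[Proof of Proposition \ref{ref}]
(i) Let $r=e/m$ and $u=a^{1/3}nm^{-1/3}$, and note that $u\to\infty$. We may assume that $r\geq2$. From $\sum_i\binom{r_i}{3}\leq a\binom n3$ and convexity we get $(r-1)((r-1)^2-1)\leq u^3$. Hence $r\leq u+1+1/u$, as required.\smallskip

(ii) We may assume that $e\geq a^{1/3}nm^{2/3}$. Let $m'$ be the number of rows with $r_i\geq m^{1/2}$. Applying Theorem \ref{old} with $k=1$ to these rows, we find that
\[
e\leq m^{3/2}+a^{1/3}n(m')^{2/3}+n+2m^{4/3}.
\]
As $n\geq\beta m$, this forces $m'=(1-o(1))m$.

Delete row $i$ and keep only the columns in which it has a one. The resulting matrix contains no $J_{a+1,3}$. So it has at most $a^{1/3}r_im^{2/3}+(1+o(1))m$ ones if $r_i\geq m^{1/2}$, by (i). In any case it has at most $a^{1/3}r_im^{2/3}+2m$ ones, by Theorem \ref{old}. Summing over $i$ gives
\[
\frac{e^2}{n}-e\leq\sum_jc_j(c_j-1)\leq a^{1/3}m^{2/3}e+(1+o(1))m^2.
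\]
Now multiply by $n/e$ and use $n/e\leq a^{-1/3}m^{-2/3}$.\smallskip

(iii) Let $\rho=a^{1/4}m^{3/4}$ and $\bar c=e/n$. We may assume that $\bar c\geq\rho$. By (\ref{exc}) with $k=1$ and $t=4$,
\[
\sum_j|c_j-\rho|\leq2\sum_j(c_j-\rho)_+=O(nm^{1/2}).
\]
In particular, $\bar c=o(m)$. Call column $j$ \emph{bad} if $|c_j-\rho|>m^{5/8}$. For such a column $c_j=O(m^{1/8}|c_j-\rho|)$, and so
\[
\sum_{j\text{ bad}}c_j^{4/3}\leq m^{1/3}\sum_{j\text{ bad}}c_j=O(nm^{23/24})=o(nm).
\]
Delete column $j$ and keep only the rows in which it has a one. The resulting matrix contains no $J_{a+2,3}$, so it has at most $a^{1/3}nc_j^{2/3}+n+R_j$ ones. Here $R_j=2c_j^{4/3}$ for bad columns, by Theorem \ref{old}, and $R_j=(1+o(1))m$ for the other columns, by (ii). Summing over $j$ and using concavity, we obtain
\[
\frac{n^2\bar c^{\,2}}{m}-n\bar c\leq\sum_ir_i(r_i-1)\leq a^{1/3}n^2\bar c^{\,2/3}+n^2+(1+o(1))nm.
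\]
Therefore
\[
\bar c^{\,4/3}\leq\rho^{4/3}+\rho^{-2/3}\big(m+(1+o(1))m^2/n\big).
\]
As $\bar c^{\,4/3}\geq\rho^{4/3}+\frac43\rho^{1/3}(\bar c-\rho)$, the assertion follows.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

\paragraph{Some graph notation}
Let $G$ be a $K_{s,t}$-free graph of order $n$ with spectral radius $\mu>0$. We write:

- $u\sim v$ if $u$ and $v$ are adjacent, and $d(v)$ for the degree of $v$;

- $\mathbf x=(x_v)$ for a nonnegative eigenvector to $\mu$ with $\sum_vx_v=1$;

- $x(U)$ for $\sum_{v\in U}x_v$, and $\|\cdot\|_p$ for the usual $\ell^p$-norm.\smallskip

\noindent With this normalization,
\begin{equation}
\mu=\sum_vx_vd(v),\qquad\mu^2=\sum_ux_u\sum_{v\sim u}d(v).\label{id}
\end{equation}
To use these identities we need to know that $\mathbf x$ is spread out.

\begin{lemma}\label{spread}
We have $\mu^t\|\mathbf x\|_t^t\leq s-1+\binom t2$.
\end{lemma}

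\begin{proof}
Note that $\mu x_v=\sum_{u\sim v}x_u\leq1$ for every $v$. Expand
\[
\mu^t\|\mathbf x\|_t^t=\sum_v\ \sum_{u_1,\dots,u_t\sim v}x_{u_1}\cdots x_{u_t}.
\]
Any $t$ distinct vertices have at most $s-1$ common neighbors, so the tuples of distinct vertices contribute at most $s-1$. The other tuples contribute at most
\[
\binom t2\|\mathbf x\|_\infty\sum_v(\mu x_v)^{t-1}\leq\binom t2\frac1\mu\sum_v\mu x_v=\binom t2.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=s-t+1$, $q=n^{1/t}$, $\rho=a^{1/t}q^{t-1}$ and $t'=t/(t-1)$. We may assume that $\mu\geq\rho/2$. By Lemma \ref{spread} and H\"{o}lder's inequality, every nonnegative vector $\mathbf h=(h_v)$ satisfies
\begin{equation}
\sum_vx_vh_v=O\big(q^{1-t}\|\mathbf h\|_{t'}\big),\label{hol}
\end{equation}
with an implied constant depending only on $s$ and $t$.\smallskip

\emph{The case $t\geq5$.} The neighborhoods of the vertices form a $t$-thin family, and we take $k=t-2\geq3$. By (\ref{hol}), every set $U$ of at most $\beta n$ vertices has $x(U)=O(\beta^{1-1/t})$. Fix $\beta=\beta(s,t)>0$ so that $x(U)\leq1/2$ for all such $U$. Lemma \ref{few} provides $\varepsilon>0$ such that the vertices of degree less than $(1-\varepsilon q^{-1/2})\rho$ have total weight at least $1/2$.

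Let $h_v=(d(v)-\rho)_+$. By (\ref{exc}) we have $\|\mathbf h\|_1=O(q^{2t-2})$, and clearly $\|\mathbf h\|_\infty\leq q^t$. Hence
\[
\|\mathbf h\|_{t'}\leq\|\mathbf h\|_1^{1-1/t}\|\mathbf h\|_\infty^{1/t}=O(q^{2t-3+2/t}).
\]
Now (\ref{id}) and (\ref{hol}) give
\[
\mu\leq\rho-\tfrac12\varepsilon\rho q^{-1/2}+\sum_vx_vh_v\leq\rho-\tfrac12\varepsilon q^{t-3/2}+O(q^{t-2+2/t}).
\]
Since $2/t<1/2$, inequality (\ref{big}) follows with $c=\varepsilon/4$.\smallskip

\emph{The case $t=3$ or $t=4$.} We may assume that $\mu\geq\rho$. Fix $\beta\in(0,1)$, and let $U$ be the set of vertices of degree less than $\beta q^{t-1}$. We first show that $U$ has small weight.

Let $h_v$ be the number of neighbors of $v$ in $U$. Then $\|\mathbf h\|_1\leq\beta nq^{t-1}$. Also $\|\mathbf h\|_t=O(n)$, because $\sum_v\binom{d(v)}{t}\leq(s-1)\binom nt$. With $\alpha=(t-2)/(t-1)\geq1/2$, H\"{o}lder's inequality gives
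\[
\|\mathbf h\|_{t'}\leq\|\mathbf h\|_1^{\alpha}\|\mathbf h\|_t^{1-\alpha}=O(\beta^{1/2}q^{2t-2}).
\]
As $\mu x(U)=\sum_vx_vh_v$, it follows from (\ref{hol}) that $x(U)=O(\beta^{1/2})$.

Next, following Nikiforov \cite{Nik}, fix a vertex $u$. Consider the submatrix of the adjacency matrix whose rows are the vertices other than $u$ and whose columns are the neighbors of $u$. It contains no $J_{s-1,t}$, and it has $\sum_{v\sim u}(d(v)-1)$ ones. Therefore
\[
\sum_{v\sim u}d(v)\leq\big(\rho+O(q^{t-3})\big)d(u)+\sigma_uq^{2t-3}.
\]
For $u\notin U$ we can take $\sigma_u=\frac3ta^{3/t-1}+o(1)$, by part (i) or (iii) of Proposition \ref{ref}. For $u\in U$ we can take $\sigma_u=t-1$, by Theorem \ref{old} with $k=t-3$. Substituting in (\ref{id}), we get
\[
\mu^2\leq\big(\rho+O(q^{t-3})\big)\mu+\Big(\frac3ta^{3/t-1}+O(\beta^{1/2})+o(1)\Big)q^{2t-3}.
\]
Dividing by $\mu\geq a^{1/t}q^{t-1}$ yields
\[
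\mu\leq\rho+\Big(\frac3ta^{2/t-1}+O(\beta^{1/2})+o(1)\Big)q^{t-2}.
\]
Since $\beta$ can be arbitrarily small, this proves (\ref{small}).
\end{proof}

\end{document}
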